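\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\dS}{\,{\rm d}S}
\newcommand{\ol}{\overline}

\begin{document}

\title[Steady Compressible Flows Driven by Moving Walls]{Existence and Low Mach Number Limit of Steady Compressible Flows Driven by Moving Walls, for Every $\gamma>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the steady isentropic compressible Navier--Stokes system in a bounded domain of $\R^2$ or $\R^3$ has a weak solution for every adiabatic exponent $\gamma>1$, every total mass, every bounded force and every $C^2$ tangential wall velocity, with no smallness condition. For large wall velocities, earlier existence theorems required a hard-sphere pressure, which bounds the density in advance. Our estimates are uniform in the Mach number $\eps\in(0,1]$. As $\eps\to0$, a subsequence of the velocities converges strongly in $H^1$ to a solution of the incompressible problem. The proof uses a low Mach number estimate at small scales, where it is available whatever the value of $\eps$. We combine it with a solenoidal extension of the wall velocity, supported in a layer whose thickness depends on the solution and varies along the wall.
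\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Result}

\subsection{Introduction}
A viscous isentropic gas in steady motion is governed by
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\dv(\rho u)=0,\\
&\dv(\rho u\otimes u)+\eps^{-2}\nabla\rho^\gamma=\dv\bS(\nabla u)+\rho f,
\end{aligned}\right.\qquad x\in\Omega .
\end{equation}
Here $\Omega\subset\R^N$, $N\in\{2,3\}$, is a bounded domain, $\rho\ge0$ is the density, $u$ the velocity, $f$ a given force, $\gamma>1$ the adiabatic exponent and $\eps>0$ the Mach number. The viscous stress is
\[
\bS(\nabla u)=\mu(\nabla u+(\nabla u)^t)+\lambda\dv u\,\mathbb I,\qquad \mu>0,\quad 2\mu+N\lambda\ge0 .
\]
We are concerned with flows driven by a wall that slides along itself, as in a rotating container or a Taylor--Couette apparatus. As $\eps\to0$ the density formally becomes a constant $\bar\rho$, and the limiting system is
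\begin{equation}\label{INS}
\dv U=0,\qquad \bar\rho\dv(U\otimes U)+\nabla\Pi=\mu\Delta U+\bar\rho f .
\end{equation}
By the classical work of Leray \cite{Leray} and Hopf \cite{Hopf}, \eqref{INS} is solvable for an arbitrarily large tangential wall velocity. We ask whether the same is true of \eqref{NS}.

When the wall is at rest, the large data theory is well developed. Lions \cite{Lions} constructed weak solutions for $\gamma>1$ if $N=2$ and for $\gamma>\frac53$ if $N=3$. In three dimensions, Frehse--Steinhauer--Weigant \cite{FSW} reached $\gamma>\frac43$, Jiang--Zhou \cite{JZ} reached $\gamma>1$ in the periodic case, and Plotnikov--Weigant \cite{PW} reached $\gamma>1$ for the no-slip condition.

When the boundary velocity is not zero, the results are of two kinds. The first kind is perturbative; see for instance \cite{PRS}. The second kind allows large data, but replaces $\rho^\gamma$ by a hard-sphere pressure, which blows up at a finite density. Such theorems were proved by Ciuperca--Feireisl--Jai--Petrov \cite{CFJP1} for sliding walls and by Feireisl--Novotn\'y \cite{FN} for general boundary data. The hard-sphere law is kept in the later work on heat-conducting fluids \cite{CFJP2,GP} and on fluid--structure interaction \cite{MNPTW}. It gives an $L^\infty$ bound on the density, and with that bound Hopf's argument applies. For the isentropic law and a large wall velocity we have found no existence theorem in the literature, for any value of $\gamma$.

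The steady low Mach number limit was studied for walls at rest in \cite{BdV,CJ,DJJY,LM}. Huang--Wang--Wang \cite{HWW} treated the non-isentropic system driven by a small wall temperature variation and a small tangential wall velocity. They obtained strong solutions with estimates uniform in the Mach number. The structure of those estimates resembles that of ours, as we explain in Section \ref{ingr}.

\subsection{Formulation and main result}
Let $\vec n$ be the outer unit normal. We prescribe
\begin{equation}\label{bc}
u=u_B\ \text{ on }\pO,\quad\text{where } u_B\cdot\vec n=0,\qquad\quad \int_\Omega\rho=M>0,
\end{equation}
and we put $\bar\rho=M/|\Omega|$. Let
\begin{align*}
\mathcal W&=\{w\in C^1(\bar\Omega;\R^N):\ \dv w=0,\ w|_{\pO}=u_B\},\\
\mathcal B&=\{b\in C^1([0,\infty)):\ b'(t)=0\text{ for large }t\}.
\end{align*}
A \emph{weak solution} of \eqref{NS}, \eqref{bc} is a pair with $\rho\ge0$, $u\in H^1$ and $\rho^\gamma,\rho|u|^2\in L^1$ that satisfies \eqref{bc} and the following three conditions.
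\begin{itemize}
\item[(W1)] For all $\phi\in C^1(\bar\Omega)$ and $b\in\mathcal B$,
\[
\int_\Omega\rho u\cdot\nabla\phi=0,\qquad \int_\Omega b(\rho)u\cdot\nabla\phi=\int_\Omega\big(\rho b'(\rho)-b(\rho)\big)\phi\dv u .
\]
\item[(W2)] The momentum equation holds in $\mathcal D'(\Omega)$.
\item[(W3)] For all $w\in\mathcal W$,
\[
\int_\Omega\bS(\nabla u):\nabla(u-w)+\int_\Omega\rho u\otimes u:\nabla w\le\int_\Omega\rho f\cdot(u-w).
\]
\end{itemize}

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a bounded $C^3$ domain. Let $\gamma>1$, $M>0$, $f\in L^\infty(\Omega)$, and let $u_B\in C^2(\pO)$ satisfy $u_B\cdot\vec n=0$. There are $s=s(N,\gamma)>1$ and a constant $C$, independent of $\eps$, with the following properties.

{\rm(i)} For every $0<\eps\le1$, problem \eqref{NS}, \eqref{bc} has a weak solution $(\rho^\eps,u^\eps)$ such that
\begin{equation}\label{est}
\|u^\eps\|_{H^1}+\|\rho^\eps|u^\eps|^2\|_{L^s}\le C,\qquad
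\|\rho^\eps-\bar\rho\|_{L^s}+\|(\rho^\eps)^\gamma-\bar\rho^\gamma\|_{L^s}\le C\eps^2 .
\end{equation}

{\rm(ii)} Every sequence $\eps\to0$ has a subsequence along which $u^\eps\to U$ strongly in $H^1$, where $U$ solves \eqref{INS} for some $\Pi\in L^2$, and $U=u_B$ on $\pO$.
\end{theorem}

\begin{remark}
Existence holds for every pressure $a\rho^\gamma$ with $a>0$. Indeed, replacing $(\rho,M,\mu,\lambda)$ by $c(\rho,M,\mu,\lambda)$ turns $a$ into $ac^{1-\gamma}$, which exceeds $1$ for small $c$.
\end{remark}

\begin{remark}
The range $\gamma>1$ includes monatomic gases and air. It is the range obtained in \cite{PW} for a wall at rest, and the case $u_B=0$ gives another proof of existence there. The boundary need not be connected. We make no claim about uniqueness, the isothermal case $\gamma=1$, or flow through the boundary.
\end{remark}

\subsection{The main ingredients of the proof}\label{ingr}
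Let $d$ be the distance to $\pO$. If $w\in\mathcal W$ is supported in a layer of thickness $\delta$, then (W3) with $f=0$ gives
\[
\|\nabla u\|_{L^2}^2\lesssim\frac1\delta+\frac1\delta\int_{\{d<\delta\}}\rho|u|^2 .
\]
For a bounded density, the last term is absorbed when $\delta$ is small. Here the density may concentrate at the wall, and its size is itself controlled only through the velocity.

The uniform estimates of \cite{HWW} close a similar loop at low Mach number. The singular pressure term cancels in the energy identity. The density is then recovered from the momentum equation, near the wall from its normal component, and in that step the velocity carries a factor of the Mach number. Our argument has a similar structure, locally and at every small scale. There are four steps.

1. A box of size $R$ at the wall is harmless if its Reynolds number $\rho R$ is small. At the threshold density $\rho=1/R$, the squared Mach number is of order $\eps^2R^{\gamma-1}$. Since $\gamma>1$, this is small for small $R$, even when $\eps=1$. So the kinetic energy in the box satisfies a low Mach number estimate, unless the box carries a definite amount of pressure or dissipation (Lemma \ref{local}).

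2. We let the thickness vary along the wall. It is the largest Lipschitz function $\delta$ for which that estimate holds in all boxes of size $\delta(\xi)$ (Lemma \ref{layer}). The convective term is then absorbed, at the price $\Gamma=\int_{\pO}\delta^{-1}\dS$.

3. We bound $\Gamma$ in terms of the weighted quantity
\[
X=1+\int_\Omega\rho^\gamma+\eps^2\Big(\int_\Omega\rho|u|^2+\int_\Omega|\nabla u|^2+\Gamma\Big).
\]
The normal component of the momentum equation limits the number of boxes that obstruct $\delta$. This gives $|\{\delta<h\}|\lesssim Xh^\gamma$, and hence $\Gamma\lesssim X^{1/\gamma}$ (Lemma \ref{count}). It is the central estimate of the paper.

4. The same layer allows us to test the momentum equation with radial fields up to the wall. This yields $X\lesssim X^{p}$ with $p<1$, so $X$ is bounded.

Several tools come from other work. Test functions with parabolic scaling at the boundary appear in \cite{FSW,PW}. The use of a higher moment of the velocity in the fourth step follows \cite{PW}. The compactness argument is that of Lions \cite{Lions} and Feireisl \cite{F}. A layer whose constant thickness is tuned to the Reynolds number is the background method of Doering--Constantin \cite{DC}. Extremal Lipschitz graphs that avoid a set of bad sites are familiar from Lipschitz percolation \cite{DDGHS}.

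Section 2 collects tools. Section 3 solves the problem with an artificial pressure. Section 4 proves estimates that are independent of the artificial pressure and of $\eps$, and Section 5 completes the proof.

\smallskip
{\bf Notations:} Function spaces and integrals are over $\Omega$ unless indicated. We write $\langle g\rangle$ for the mean of $g$, and $(\nabla u)_{ij}=\partial_ju_i$. The relation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\Omega,\gamma,\mu,\lambda,M,\|f\|_{L^\infty}$ and $\|u_B\|_{C^2}$, unless stated otherwise. Throughout, $0<\eps\le1$ and $J=\|\nabla u\|_{L^2}$.

\section{Preliminaries}

Let $\pi(x)$ be the nearest boundary point to $x$. Fix $R_0\in(0,1]$ so small that, on the collar $\{d<4R_0\}$, we have $d\in C^3$ and $\pi\in C^2$ with bounded derivatives, $|\pi(x)-\pi(y)|\le2|x-y|$, and the coordinates $(\pi,d)$ have Jacobian comparable to $1$. A function $g$ on $\pO$ is identified with $g\circ\pi$, so that $\nabla g\cdot\nabla d=0$. For $\xi\in\pO$ and $0<R\le R_0$ put
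\begin{gather*}
Q(\xi,R)=\{x\in\Omega:\ d(x)<R,\ |\pi(x)-\xi|<R\},\\
D(\xi,R)=\int_{Q(\xi,R)}|\nabla u|^2+R^{N-2}.
\end{gather*}
For small $R_0$, the rescaled boxes $R^{-1}Q(\xi,R)$ are uniformly bi-Lipschitz images of a fixed cylinder. If $u\in H^1$ has trace $u_B$, integration along normals gives, with $Q=Q(\xi,R)$ and $D=D(\xi,R)$,
\begin{equation}\label{poin}
\int_Q\big(|\nabla u|^2+R^{-2}|u|^2\big)\lesssim D .
\end{equation}
The H\"older and Sobolev inequalities then give
\begin{equation}\label{sob}
\int_Q\rho|u|^2\lesssim\|\rho\|_{L^6}R^{3/2}D,\qquad \int_Q\rho^2|u|^2\lesssim\|\rho\|_{L^6}^2R\,D .
\end{equation}

The first lemma is a simple case of the trace inequality of Adams \cite{Adams}.

\begin{lemma}\label{trace}
Let $G=Q(\xi,R)$, or let $G=\Omega$ and $R=1$. Let $\sigma>0$, and let $g\ge0$ vanish outside a set $E\subset G$. Suppose that
\[
\int_{B(y,r)\cap G}g\le\Lambda r^{N-2}(r/R)^\sigma\qquad(y\in E,\ 0<r\le R).
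\]
Then $\int_Gg|v|^2\le C(\sigma,\Omega)\Lambda\int_G(|\nabla v|^2+R^{-2}|v|^2)$ for all $v\in H^1(G)$.
\end{lemma}

\begin{proof}
Rescale to $R=1$, and extend $v$ to an $H^1$ function supported in a fixed ball. By covering, the hypothesis holds for all centres and radii, up to a constant. From $|v(x)|\lesssim\int|\nabla v(z)||x-z|^{1-N}{\rm d}z$ and the Cauchy--Schwarz inequality,
\[
|v(x)|^2\le C\int|\nabla v(z)|^2|x-z|^{2-N-\sigma/2}\,{\rm d}z .
\]
Summing over dyadic shells gives $\sup_z\int_Gg(x)|x-z|^{2-N-\sigma/2}{\rm d}x\le C\Lambda$. Now use Fubini's theorem.
\end{proof}

Next we construct Hopf's extension in a layer of variable thickness.

\begin{lemma}\label{ext}
Let $\delta:\pO\to(0,R_0]$ satisfy $|\delta(\xi)-\delta(z)|\le\frac12|\xi-z|$, and put
\[
L=\{x\in\Omega:\ d(x)<\delta(\pi(x))/4\},\qquad\Gamma=\int_{\pO}\frac{{\rm d}S}\delta .
\]
There is $w\in\mathcal W$, vanishing outside $L$, such that
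\begin{equation}\label{w}
|w|\lesssim1,\qquad|\nabla w|\lesssim\delta^{-1},\qquad\|\nabla w\|_{L^2}^2\lesssim\Gamma .
\end{equation}
Moreover, suppose that $g\ge0$ and $\int_{Q(\xi,\delta(\xi)/2)}g\le\Lambda\,\delta(\xi)D(\xi,\delta(\xi))$ for all $\xi\in\pO$. Then
\begin{equation}\label{sum}
\int_L\frac g\delta\lesssim\Lambda(J^2+\Gamma).
\end{equation}
The constants do not depend on $\delta$.
\end{lemma}

\begin{proof}
The distance from $(\xi,0)$ to the graph of $\delta$ in $\R^{N+1}$ lies between $\delta(\xi)/\sqrt2$ and $\delta(\xi)$. The regularized distance \cite[Ch.~VI, Theorem 2]{Stein} to a closed set is smooth off that set, is comparable to the distance, and has $k$th derivatives bounded by $C_k\,{\rm dist}^{1-k}$. Evaluate it at $(\pi(x),0)$ and multiply by a small constant. This gives a $C^2$ function $\tilde\delta$ on the collar with $\delta\lesssim\tilde\delta\le\delta/4$ and $|\nabla^k\tilde\delta|\lesssim\delta^{1-k}$ for $k\le2$.

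Let $\chi_0=a(d/\tilde\delta)$, where $a$ is smooth, equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Define
\[
A_{ij}=d\,(u_{B,i}\,\partial_jd-u_{B,j}\,\partial_id),\qquad w_i=\sum_j\partial_j(\chi_0A_{ij}).
\]
Since $\chi_0A$ is $C^2$ and antisymmetric, $\dv w=0$. On $\pO$ we have $w=u_B-(u_B\cdot\nabla d)\nabla d=u_B$. On $L$ we have $|A|\lesssim\delta$, $|\nabla A|+|\nabla^2A|\lesssim1$ and $|\nabla^k\chi_0|\lesssim\delta^{-k}$. Together with $\int_L\delta^{-2}\lesssim\Gamma$, this gives \eqref{w}.

For \eqref{sum}, multiply the hypothesis by $\delta(\xi)^{-N}$ and integrate over $\xi$. If $x\in L$ and $|\xi-\pi(x)|<\delta(x)/4$, then $\frac78\delta(x)\le\delta(\xi)\le\frac98\delta(x)$, so $x\in Q(\xi,\delta(\xi)/2)$. Hence the left side is at least $c\int_Lg/\delta$. If $x\in Q(\xi,\delta(\xi))$, then $\frac23\delta(x)\le\delta(\xi)\le2\delta(x)$. Hence the right side is at most $C\Lambda(J^2+\Gamma)$.
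\end{proof}

Since $\mu+\lambda\ge0$, we have $\int\bS(\nabla v):\nabla v\ge\mu\|\nabla v\|_{L^2}^2$ for $v\in H^1_0$. Thus, if $u$ has trace $u_B$ and $w$ is as above,
\begin{equation}\label{coer}
J^2\le\frac4\mu\int\bS(\nabla u):\nabla(u-w)+C\Gamma .
\end{equation}

For $0\le\kappa\le1$ define
\[
P_\kappa(\rho)=\rho^\gamma+\kappa\rho^\beta,\qquad\beta=\gamma+3 .
\]
Suppose that $\rho\ge0$, $\int\rho=M$ and $P=P_\kappa(\rho)\in L^q$ with $1<q<\infty$. Then
\begin{equation}\label{bog}
\|P-\langle P\rangle\|_{L^q}\le C_q\|\nabla P\|_{W^{-1,q}},\qquad\langle P\rangle\lesssim1+\|P-\langle P\rangle\|_{L^1}.
\end{equation}
The first inequality is the dual form of Bogovski\u\i's theorem on the divergence equation; see \cite{NS}. The second holds because $P\lesssim1$ on $\{\rho\le2\bar\rho\}$, a set of measure at least $|\Omega|/2$.

\begin{lemma}\label{ren}
Let $u\in H^1$ with $u\cdot\vec n=0$ on $\pO$. Let $0\le g\in L^2$ satisfy $\dv(gu)=F\in L^1$ in $\mathcal D'(\Omega)$. Then, for $b\in\mathcal B$,
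\[
\dv(b(g)u)+(gb'(g)-b(g))\dv u=b'(g)F,
\]
and this equation may be tested with any $\phi\in C^1(\bar\Omega)$, with no boundary term.
\end{lemma}

\begin{proof}
In $\mathcal D'(\Omega)$ this is the renormalization theorem of DiPerna--Lions \cite{DL}. Test it with $\phi\min\{1,d/h\}$. The extra term is at most $C\int_{\{d<h\}}|u\cdot\nabla d|/d$. It tends to $0$ as $h\to0$ by Hardy's inequality, because $u\cdot\nabla d$ has zero trace.
\end{proof}

Fix a smooth concave function $T$ with $T(t)=t$ for $t\le1$ and $T(t)=2$ for $t\ge3$. Put $T_k(t)=kT(t/k)$. For $0<l<k$, the function
\begin{equation}\label{bkl}
b_{k,l}(t)=-t\int_t^\infty\frac{T_k(z)-T_l(z)}{z^2}\,{\rm d}z
\end{equation}
belongs to $\mathcal B$, is convex, and satisfies $tb_{k,l}'-b_{k,l}=T_k-T_l$. Taking $\phi=1$ and letting $l\to0$, we see that (W1) implies
\begin{equation}\label{Tk0}
\int T_k(\rho)\dv u=0\qquad(k>0).
\end{equation}

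\section{Existence of the Approximate Problem}

In this section $\eps$ is fixed. We consider
\begin{equation}\label{NSk}
\dv(\rho u)=0,\qquad\dv(\rho u\otimes u)+\eps^{-2}\nabla P_\kappa(\rho)=\dv\bS(\nabla u)+\rho f,
\end{equation}
together with \eqref{bc}. Weak solutions are defined as before, with $P_\kappa(\rho)$ in place of $\rho^\gamma$.

\subsection{Compactness of the density}
The following lemma is the Lions--Feireisl argument \cite{Lions,F}. We include the proof because the boundary values are not zero. We use the div--curl lemma in this form \cite[Theorem 10.21]{FNbook}. Suppose that $V_j\rightharpoonup V$ in $L^p$ and $W_j\rightharpoonup W$ in $L^q$ with $\frac1p+\frac1q<1$, and that $\dv V_j$ and $\operatorname{curl}W_j$ are precompact in $W^{-1,r}$ for some $r>1$. Then $V_j\cdot W_j\rightharpoonup V\cdot W$ in $L^1$.

\begin{lemma}\label{comp}
Let $\kappa_j\to\kappa$ in $[0,1]$. Let $\rho_j\ge0$ and $u_j$ satisfy \eqref{bc}, and put $P_j=P_{\kappa_j}(\rho_j)$. Assume the following, for some $s>1$ and $1<p<\infty$.
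\begin{itemize}
\item[(a)] $u_j$ is bounded in $H^1$, and $P_j$ and $\rho_j|u_j|^2$ are bounded in $L^s$.
\item[(b)] $|\int\rho_ju_j\cdot\nabla\phi|\le o(1)\|\phi\|_{W^{1,p}}$, and
$\dv(\rho_ju_j\otimes u_j+\eps^{-2}P_j\mathbb I-\bS(\nabla u_j))-\rho_jf\to0$ in $(W^{1,p}_0)^*$.
\item[(c)] $\int T_k(\rho_j)\dv u_j\le0$ for all $k$ and $j$.
\item[(d)] Either $\rho_j$ is bounded in $L^2$, or every $(\rho_j,u_j)$ satisfies {\rm(W1)}.
\end{itemize}
Then, along a subsequence, $u_j\rightharpoonup u$ in $H^1$ and
\[
(\rho_j,\ \rho_ju_j,\ \rho_ju_j\otimes u_j,\ P_j)\to(\rho,\ \rho u,\ \rho u\otimes u,\ P_\kappa(\rho))\quad\text{in }L^1 .
\]
The limit satisfies \eqref{bc}, and it satisfies {\rm(W1)} and {\rm(W2)} for \eqref{NSk}.
\end{lemma}

\begin{proof}
{\it Step 1.} We pass to a subsequence along which $u_j\to u$ a.e., $\rho_j\rightharpoonup\rho$ in $L^\gamma$, and all the weak limits below exist for every $k\in\mathbb N$. They are denoted by bars. By Egorov's theorem, if $g_j\rightharpoonup g$ in $L^1$ and $g_ju_j$ is bounded in some $L^q$ with $q>1$, then $g_ju_j\rightharpoonup gu$. Hence $\rho_ju_j\rightharpoonup\rho u$ and $\rho_ju_j\otimes u_j\rightharpoonup\rho u\otimes u$ in $L^s$. In particular the first identity in (W1) holds. Also $P_j-P_\kappa(\rho_j)\to0$ in $L^1$, since this difference tends to $0$ in measure and is bounded in $L^s$.

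Put $\nu=2\mu+\lambda$ and
\begin{align*}
G_j&=\nabla^2\Delta^{-1}(\mathbf 1_\Omega T_k(\rho_j)),\\
A_j&=\rho_ju_j\otimes u_j+(\eps^{-2}P_j-\nu\dv u_j)\mathbb I-\mu(\nabla u_j-(\nabla u_j)^t),
\end{align*}
where $\Delta^{-1}$ is the Newtonian potential. The matrices $G_j$ are symmetric, have curl-free rows and trace $T_k(\rho_j)$, and are bounded in every $L^q$, $q<\infty$. By (b), $\dv A_j$ and $\dv(\rho_ju_j)$ are precompact in some $W^{-1,r}$, $r>1$. So we may pass to the limit in $A_j:G_j$ and in $G_j\rho_ju_j$. By the Egorov argument we may also pass to the limit in $u_j\cdot G_j\rho_ju_j$. Subtracting, we obtain
\begin{equation}\label{flux}
\ol{PT_k}-\ol P\;\ol{T_k}=\eps^2\nu\big(\ol{T_k\dv u}-\ol{T_k}\dv u\big).
\end{equation}

{\it Step 2.} Let $\omega_k=\limsup_j\|T_k(\rho_j)-T_k(\rho)\|_{L^{\gamma+1}}$. We have
\[
|T_k(a)-T_k(b)|^{\gamma+1}\le(P_\kappa(a)-P_\kappa(b))(T_k(a)-T_k(b)).
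\]
Convexity and concavity give $\ol P\ge P_\kappa(\rho)$ and $\ol{T_k}\le T_k(\rho)$. Hence \eqref{flux} yields
\begin{equation}\label{osc}
\omega_k^{\gamma+1}\le\int\big(\ol{PT_k}-\ol P\;\ol{T_k}\big)=\eps^2\nu\lim_j\int\big(T_k(\rho_j)-\ol{T_k}\big)\dv u_j .
\end{equation}
Since $\|T_k(\rho)-\ol{T_k}\|_{L^{\gamma+1}}\le\omega_k$ and $\gamma+1>2$, the right side is at most $C\omega_k$. Thus $\sup_k\omega_k<\infty$. Moreover $\|\rho_j-T_k(\rho_j)\|_{L^1}\le Ck^{1-\gamma}$, and likewise for $\rho$. So $\ol{T_k}\to\rho$ in $L^1$, and by interpolation
\begin{equation}\label{L2}
\|T_k(\rho)-\ol{T_k}\|_{L^2}\to0\qquad(k\to\infty).
\end{equation}

{\it Step 3.} We show that $(\rho,u)$ satisfies (W1). In the first case of (d) this follows from Lemma \ref{ren}. In the second case, $\dv(\ol{T_k}u)=F_k$, where $F_k$ is the weak $L^2$ limit of $t_{k,j}\dv u_j$ and $t_{k,j}=T_k(\rho_j)-\rho_jT_k'(\rho_j)$. Apply Lemma \ref{ren} to $g=\ol{T_k}$, with $b'=0$ on $[t_0,\infty)$. Then
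\[
\|b'(\ol{T_k})F_k\|_{L^1}\le C\limsup_j\|t_{k,j}\|_{L^2(\{\ol{T_k}\le t_0\})}.
\]
We have $0\le t_{k,j}\le T_k(\rho_j)\mathbf 1_{\{\rho_j\ge k\}}$. So the $L^1$ norm of $t_{k,j}$ is at most $Ck^{1-\gamma}$, and its $L^{\gamma+1}$ norm on $\{\ol{T_k}\le t_0\}$ is at most $2\omega_k+Ct_0+o(1)$. By interpolation $b'(\ol{T_k})F_k\to0$ in $L^1$. Letting $k\to\infty$ gives (W1).

{\it Step 4.} By \eqref{osc}, (c), \eqref{Tk0} and \eqref{L2},
\[
\omega_k^{\gamma+1}\le\eps^2\nu\int\big(T_k(\rho)-\ol{T_k}\big)\dv u\to0\qquad(k\to\infty).
\]
Hence $\rho_j\to\rho$ in $L^1$. The other limits follow from Vitali's theorem, and (W2) follows from (b).
\end{proof}

\subsection{Existence with an artificial pressure}

\begin{lemma}\label{approx}
For $0<\kappa\le1$, problem \eqref{NSk}, \eqref{bc} has a weak solution with $P_\kappa(\rho)\in L^2$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\kappa$ and $\eps$. For $\alpha,\tau\in(0,1]$ consider
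\begin{equation}\label{reg}
\left\{\begin{aligned}
&\dv(\rho u)=\alpha(\Delta\rho-\rho+\bar\rho),&&\partial_{\vec n}\rho|_{\pO}=0,\\
&-\dv\bS(\nabla u)=\tau\big[\rho f-\eps^{-2}\nabla P_\kappa(\rho)-B(\rho,u)\big],\quad&&u|_{\pO}=u_B,
\end{aligned}\right.
\end{equation}
where $B(\rho,u)=\dv(\rho u\otimes u)-\frac12\dv(\rho u)u$. Since $u\cdot\vec n=0$ on $\pO$,
\begin{equation}\label{skew}
\int B(\rho,u)\cdot\varphi=\frac12\int\rho\big[(u\cdot\nabla)u\cdot\varphi-(u\cdot\nabla)\varphi\cdot u\big].
\end{equation}
In particular this vanishes for $\varphi=u$.

{\it Step 1.} Let $u\in C^1(\bar\Omega)$ have trace $u_B$. The adjoint of the first equation is $-\alpha\Delta\phi-u\cdot\nabla\phi+\alpha\phi=g$ with the Neumann condition, and it obeys the maximum principle. By the Fredholm alternative and duality, the first equation has a unique solution $\rho$. It lies in $W^{2,q}$ for all $q<\infty$, depends continuously on $u$, and satisfies $\rho\ge0$ and $\int\rho=M$. Multiplying the equation by $b'(\rho)$ with $b$ smooth and convex gives
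\begin{equation}\label{cvx}
\int(\rho b'(\rho)-b(\rho))\dv u\le-\alpha\int b''(\rho)|\nabla\rho|^2\le0 .
\end{equation}
By approximation, the left side is nonpositive for every convex $b\in C^1([0,\infty))$. Taking $b=\frac{t^\gamma}{\gamma-1}+\frac{\kappa t^\beta}{\beta-1}$, and then $b=b_{k,l}$ from \eqref{bkl} with $l\to0$, we get
\begin{equation}\label{sign}
\int P_\kappa(\rho)\dv u\le0,\qquad\int T_k(\rho)\dv u\le0 .
\end{equation}

Let $w_*$ solve $\dv\bS(\nabla w_*)=0$ with trace $u_B$. For $v\in C^1(\bar\Omega)$ with zero trace, put $u=w_*+v$. Let $\mathcal Tv$ solve the Lam\'e system with zero trace and with the bracket in \eqref{reg} as right side. By $W^{2,q}$ estimates, $\mathcal T$ is continuous and compact in $C^1$. The equation $v=\tau\mathcal Tv$ is \eqref{reg}.

{\it Step 2.} Let $(\rho,u)$ solve \eqref{reg}, and put $Y=1+\tau\|\rho\|_{L^6}$. Take $w$ from Lemma \ref{ext} with a constant $\delta$, so that $\Gamma=|\pO|/\delta$. Test the momentum equation with $u-w$. By \eqref{coer}, \eqref{skew} and \eqref{sign}, and then by \eqref{sob} and \eqref{sum},
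\begin{align*}
J^2&\lesssim\Gamma+Y(1+J)+\tau\int_L\Big(\rho|u||\nabla u|+\frac{\rho|u|^2}\delta\Big)\\
&\lesssim\Gamma+Y(1+J)+Y\delta^{1/2}(J^2+\Gamma).
\end{align*}
Choosing $\delta=cY^{-2}$ with $c$ small gives $J\lesssim Y$. Next, \eqref{bog} and \eqref{skew} give
\[
(\tau\|\rho\|_{L^6})^\beta\lesssim\tau\|P_\kappa(\rho)\|_{L^2}\lesssim J+Y+Y\|u\|_{H^1}^2\lesssim Y^3 .
\]
Since $\beta>3$, it follows that
\begin{equation}\label{ab}
\|u\|_{H^1}+\tau\|P_\kappa(\rho)\|_{L^2}\lesssim1\qquad\text{uniformly in $\alpha$ and $\tau$}.
\end{equation}

Now fix $\alpha$. Test the first equation with $\rho$ and use $\|\rho\|_{L^3}\lesssim M^{1/5}\|\rho\|_{H^1}^{4/5}$. This bounds $\rho$ in $H^1$, uniformly in $\tau$. Elliptic regularity then bounds $\rho$ in $W^{2,q}$ for $q<2$, next $u$ in $W^{2,q}$ for $q<\frac32$ and for $q<3$, and finally both in $W^{2,q}$ for all $q<\infty$. The Leray--Schauder theorem gives a solution $(\rho_\alpha,u_\alpha)$ with $\tau=1$.

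{\it Step 3.} By \eqref{ab} and \eqref{cvx} with $b=t^2$, we have $\alpha\|\nabla\rho_\alpha\|_{L^2}^2\lesssim1$. Hence
\[
\Big|\int\dv(\rho_\alpha u_\alpha)\phi\Big|\lesssim\sqrt\alpha\,\|\phi\|_{H^1},\qquad
\Big|\int\dv(\rho_\alpha u_\alpha)\,u_\alpha\cdot\varphi\Big|\lesssim\sqrt\alpha\,\|\varphi\|_{W^{1,4}} .
\]
So Lemma \ref{comp} applies as $\alpha\to0$, with $s=2$ and $p=4$. For any $w\in\mathcal W$, testing with $u_\alpha-w$ gives (W3) up to the term $\frac12\int\dv(\rho_\alpha u_\alpha)u_\alpha\cdot w=O(\sqrt\alpha)$. The quadratic form $\bS(\nabla u):\nabla u$ is nonnegative, so (W3) passes to the limit.
\end{proof}

\section{A Priori Uniform Estimates in the Mach Number}

In this section $(\rho,u)$ is any weak solution of \eqref{NSk}, \eqref{bc} with $0\le\kappa\le1$, $\rho\in L^6$ and $P=P_\kappa(\rho)\in L^2$. Constants depend neither on $\eps$, nor on $\kappa$, nor on the solution. For every Lipschitz field $\varphi$ that vanishes on $\pO$, (W2) gives
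\begin{equation}\label{mom}
\int(P\mathbb I+\eps^2\rho u\otimes u):\nabla\varphi=\eps^2\int\big(\bS(\nabla u):\nabla\varphi-\rho f\cdot\varphi\big).
\end{equation}
We write
\[
e=P+\eps^2\rho|u|^2,\qquad m=\frac{N-2}\gamma\in[0,1),\qquad\sigma=2-\frac{N-m}\gamma .
\]
Then $0<\sigma<2$. Indeed $\sigma=2-2/\gamma$ if $N=2$, and $\sigma=(2\gamma-1)(\gamma-1)/\gamma^2$ if $N=3$.

\subsection{Estimates near the boundary}\hfill

\smallskip
\noindent\textbf{Step 1. The normal component of the momentum equation.}

\begin{lemma}\label{normal}
Let $\theta>0$ be Lipschitz on $\pO$, and let $t\ge0$. Let $0\le\zeta\le1$ be Lipschitz on $\bar\Omega$, with $\zeta=0$ for $d\ge2R_0$. Put $Z=\{t<d<\min\{t+\theta,2R_0\}\}$. Then
\begin{align*}
\int_Z\frac{\zeta P}\theta\lesssim{}&\int(\zeta+|\nabla\zeta|)(e+\eps^2|\nabla u|+\eps^2)\\
&+\eps^2\int_Z\frac\zeta\theta\Big(\rho|u|^2|\nabla\theta|^2+|\nabla u|(1+|\nabla\theta|)\Big).
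\end{align*}
\end{lemma}

\begin{proof}
Take $\varphi=\zeta\psi\nabla d$ in \eqref{mom}, where $\psi=\min\{1,(d-t)_+/\theta\}$. On the support of $\zeta$, we have $\nabla\psi=\mathbf 1_Z(\nabla d-\psi\nabla\theta)/\theta$ a.e. Since $\nabla d\cdot\nabla\theta=0$, on $Z$ we get
\begin{align*}
(P\mathbb I+\eps^2\rho u\otimes u):(\nabla d\otimes\nabla\psi)
&=\frac P\theta+\frac{\eps^2\rho}\theta\big[(u\cdot\nabla d)^2-\psi(u\cdot\nabla d)(u\cdot\nabla\theta)\big]\\
&\ge\frac P\theta-\frac{\eps^2\rho|u|^2|\nabla\theta|^2}{4\theta}.
\end{align*}
The rest of $\nabla\varphi$ is bounded by $C(\zeta+|\nabla\zeta|)$. For the force we use $\eps^2\rho\le\eps^2+P$.
\end{proof}

\begin{lemma}\label{morrey}
Let $\xi\in\pO$, $R\le R_0$ and $R/2\le R_1<R_2\le R$. Put $H=R/(R_2-R_1)$. For $y\in Q(\xi,R_1)$ and $0<r\le R$,
\[
\int_{B(y,r)\cap Q(\xi,R_1)}P\lesssim H\Big(\frac rR\Big)^m\Big(\int_{Q(\xi,R_2)}e+\eps^2R\,D(\xi,R)\Big).
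\]
\end{lemma}

\begin{proof}
Write $Q=Q(\xi,R)$ and $D=D(\xi,R)$. Choose $\zeta=1$ on $Q(\xi,R_1)$ and $\zeta=0$ outside $Q(\xi,R_2)$, with $|\nabla\zeta|\lesssim H/R$. In Lemma \ref{normal} take
\[
t=(d(y)-r)_+,\qquad\theta(z)=2r+|z-\pi(y)|^2/R .
\]
Then $B(y,r)\cap Q(\xi,R_1)\subset Z$, and $\theta\le6r$ on this set. On $Q$ we have $|\nabla\theta|\lesssim1$ and $|\nabla\theta|^2/\theta\lesssim1/R$. Moreover,
\[
\int_{Z\cap Q}\theta^{-2}\lesssim\int_{\pO\cap B(\pi(y),2R)}\frac{{\rm d}S}\theta\lesssim R^{N-2}\Big(\frac Rr\Big)^{2-2m}.
\]
Indeed, the surface integral is $O((R/r)^{1/2})$ if $N=2$ and $O(R\log(2R/r))$ if $N=3$. Since $R^{N-2}\le D$, the Cauchy--Schwarz inequality gives
\[
\int_{Z\cap Q}\frac{|\nabla u|}\theta\lesssim D\Big(\frac Rr\Big)^{1-m},\qquad\int_Q(|\nabla u|+1)\lesssim RD .
\]
Insert these bounds in Lemma \ref{normal}, multiply by $r$, and use $r/R\le(r/R)^m$.
\end{proof}

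\noindent\textbf{Step 2. The low Mach number estimate at small scales.}

\begin{lemma}\label{local}
For each $\eta\in(0,1)$ there are $\eta_1>0$ and $\delta_0\in(0,R_0/4]$, depending only on $\eta$ and the data, with the following property. If $R\le\delta_0$ and
\begin{equation}\label{small}
\frac1R\int_{Q(\xi,R)}P+\eps^2\int_{Q(\xi,R)}|\nabla u|^2\le\eta_1R^{N-1-\gamma},
\end{equation}
then
\begin{equation}\label{good}
\int_{Q(\xi,R/2)}\rho|u|^2\le\eta R\,D(\xi,R).
\end{equation}
\end{lemma}

\begin{proof}
Introduce the squared local Mach number $\mathscr M=\eps^2R^{\gamma-1}$ and the rescaled quantities
\begin{gather*}
\mathfrak d=R^{2-N}D(\xi,R),\qquad\mathfrak k(R')=R^{1-N}\int_{Q(\xi,R')}\rho|u|^2,\\
\mathfrak a=R^{\gamma-N}\int_{Q(\xi,R)}P+\mathscr M\mathfrak d .
\end{gather*}
By \eqref{small}, $\mathfrak a\le\eta_1+\delta_0^{\gamma-1}$, so we may assume $\mathfrak a\le1$. The last factor in Lemma \ref{morrey} is at most $R^{N-\gamma}(\mathfrak a+\mathscr M\mathfrak k(R_2))$. Since $\rho^\gamma\le P$, H\"older's inequality gives
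\[
\int_{B(y,r)\cap Q(\xi,R_1)}\rho\lesssim R\big[H(\mathfrak a+\mathscr M\mathfrak k(R_2))\big]^{1/\gamma}\,r^{N-2}\Big(\frac rR\Big)^\sigma .
\]
Apply Lemma \ref{trace} to $g=\rho\mathbf 1_{Q(\xi,R_1)}$ and use \eqref{poin}. With Young's inequality, we obtain
\begin{align*}
\mathfrak k(R_1)&\le C\big[H(\mathfrak a+\mathscr M\mathfrak k(R_2))\big]^{1/\gamma}\mathfrak d\\
&\le\tfrac12\mathfrak k(R_2)+CH^{\frac1{\gamma-1}}\big(\mathfrak a^{\frac1\gamma}+(\mathscr M\mathfrak d)^{\frac1{\gamma-1}}\big)\mathfrak d
\le\tfrac12\mathfrak k(R_2)+CH^{\frac1{\gamma-1}}\mathfrak a^{\frac1\gamma}\mathfrak d .
\end{align*}
In the last step we used $\mathscr M\mathfrak d\le\mathfrak a\le1$.

Iterate this along the radii $R-\frac R2\varsigma^i$, $i\ge0$, where $\varsigma\in(0,1)$ satisfies $\varsigma^{1/(\gamma-1)}>\frac12$. Since $\mathfrak k(R)<\infty$, summing a geometric series gives $\mathfrak k(R/2)\le C\mathfrak a^{1/\gamma}\mathfrak d$. For small $\eta_1$ and $\delta_0$ this is at most $\eta\mathfrak d$, which is \eqref{good}.
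\end{proof}

\noindent\textbf{Step 3. A layer adapted to the solution.}
Call the box $Q(\xi,R)$ \emph{good} if \eqref{good} holds. Suppose that $\delta$ is as in Lemma \ref{ext} and that every box $Q(\xi,\delta(\xi))$ is good. Then \eqref{sum} and \eqref{w} give
\begin{equation}\label{kinL}
\int_L\frac{\rho|u|^2}\delta\lesssim\eta(J^2+\Gamma),\qquad\frac4\mu\Big|\int\rho u\otimes u:\nabla w\Big|\le C_*\eta(J^2+\Gamma),
\end{equation}
where $C_*\ge1$ depends only on the data. We now fix $\eta=1/(2C_*)$, and then $\eta_1$ and $\delta_0$ by Lemma \ref{local}. From here on, constants may depend on these three numbers. Since $\Gamma\ge|\pO|$, it follows from (W3), \eqref{coer} and \eqref{kinL} that
\begin{equation}\label{energy}
J^2\lesssim\Gamma+\Big(\int\rho|u|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{layer}
There is a $\frac12$-Lipschitz function $\delta:\pO\to(0,\delta_0]$ with the following two properties.
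\begin{itemize}
\item[(a)] Every box $Q(\xi,\delta(\xi))$ is good.
\item[(b)] If $\delta(\xi)<t\le\delta_0$, there is $z\in\pO$ such that $r:=t-\frac12|z-\xi|>\delta(z)$ and $Q(z,r)$ is not good.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{sob}, there is $r_*\in(0,\delta_0]$, depending on $\|\rho\|_{L^6}$, such that all boxes of size $r_*$ are good. Let $\mathcal A$ be the set of $\frac12$-Lipschitz functions $\pO\to[r_*,\delta_0]$ that satisfy (a). It contains the constant $r_*$. Let $\delta$ be the pointwise supremum of $\mathcal A$. Both sides of \eqref{good} are continuous in $R$, so $\delta\in\mathcal A$.

If $\delta(\xi)<t\le\delta_0$, then $\delta'=\max\{\delta,\,t-\frac12|\cdot-\xi|\}$ is $\frac12$-Lipschitz, takes values in $[r_*,\delta_0]$, and exceeds $\delta$ at $\xi$. So $\delta'\notin\mathcal A$, and some box $Q(z,\delta'(z))$ is not good. By (a), $\delta'(z)>\delta(z)$ at this point. This proves (b).
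\end{proof}

For the rest of the section, $\delta$ is this function, and $L$ and $\Gamma$ are as in Lemma \ref{ext}. Put
\begin{equation}\label{X}
X=1+\int e+\eps^2(J^2+\Gamma).
\end{equation}
This number is finite because $\delta\ge r_*$. No estimate below depends on $r_*$.

\smallskip
\noindent\textbf{Step 4. Estimate of the thickness.}

\begin{lemma}\label{count}
We have
\begin{equation}\label{Gamma}
\int_L\frac e\delta\lesssim X,\qquad\Gamma\lesssim X^{1/\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<h\le\delta_0$, apply Lemma \ref{normal} with $t=0$, with $\theta=\max\{h,\delta/4\}$, and with a fixed cutoff $\zeta$ equal to $1$ on $\{d\le R_0\}$. We have $|\nabla\theta|\lesssim1$, and $\nabla\theta=0$ a.e. on $\{\delta/4\le h\}$. So, in $Z$, the term containing $|\nabla\theta|^2$ is supported in $L$, where \eqref{kinL} controls it. Also $\int_Z|\nabla u|/\theta\lesssim J\Gamma^{1/2}$. Therefore
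\begin{equation}\label{Ph}
\int_{\{d<\theta\}}\frac P\theta\lesssim X,\qquad\text{uniformly in }h .
\end{equation}
For $h\le r_*/4$ we have $\theta=\delta/4$. So \eqref{Ph} and \eqref{kinL} give the first bound in \eqref{Gamma}.

Next we count the boxes that obstruct $\delta$. Let $E_h$ be the set of $z\in\pO$ for which there is $r\in(h/2,h]$ such that $r>\delta(z)$ and $Q(z,r)$ is not good. Let $\Sigma_h$ be a maximal subset of $E_h$ whose points are at mutual distance at least $2h$. The boxes $Q(z,h)$, $z\in\Sigma_h$, are disjoint. On each of them $\delta<\frac32h$, so $\theta=h$ there. By Lemma \ref{local}, each of them satisfies
\[
\frac1h\int_{Q(z,h)}P+\eps^2\int_{Q(z,h)}|\nabla u|^2\gtrsim h^{N-1-\gamma}.
\]
Summing over $z$ and using \eqref{Ph}, we obtain
\begin{equation}\label{number}
\#\Sigma_h\lesssim Xh^{\gamma+1-N}.
\end{equation}

Now let $h\le\delta_0/2$ and $\delta(\xi)<h$, and put $h_i=2^{1-i}h$ for $i\ge0$. For each $t\in(h,2h)$, Lemma \ref{layer}(b) gives a point $z$ and a radius $r=t-\frac12|z-\xi|\in(0,2h)$. Choose $i$ with $r\in(h_i/2,h_i]$. Then $z\in E_{h_i}$, so there is $z'\in\Sigma_{h_i}$ with $|z-z'|<2h_i$. It follows that
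\[
\big|t-\tfrac12|z'-\xi|\big|\le2h_i,\qquad|z'-\xi|\le8h .
\]
Thus $(h,2h)$ is covered by intervals of length $4h_i$, one for each $i$ and each $z'\in\Sigma_{h_i}$ within distance $8h$ of $\xi$. Hence
\[
h\le\sum_{i\ge0}4h_i\,\#\{z'\in\Sigma_{h_i}:\ |z'-\xi|\le8h\}.
\]
Integrate over $\xi\in\{\delta<h\}\subset\pO$ and use \eqref{number}. This gives
\[
h\,|\{\delta<h\}|\lesssim h^{N-1}\sum_{i\ge0}h_i\,\#\Sigma_{h_i}\lesssim Xh^{N-1}\sum_{i\ge0}h_i^{\gamma+2-N}\lesssim Xh^{\gamma+1}.
\]
The series converges because $\gamma>1\ge N-2$. So $|\{\delta<h\}|\lesssim Xh^\gamma$, and this bound is trivial for $h>\delta_0/2$. Finally,
\[
\Gamma=\int_0^\infty|\{\delta<h\}|\frac{{\rm d}h}{h^2}\lesssim\int_0^\infty\min\{1,Xh^\gamma\}\frac{{\rm d}h}{h^2}\lesssim X^{1/\gamma}.\qedhere
\]
\end{proof}

\subsection{Estimates in the whole domain}
Let $\chi=4d/\delta$ on $L$ and $\chi=1$ on $\Omega\setminus L$. This function is Lipschitz, vanishes on $\pO$, and satisfies $|\nabla\chi|\lesssim\delta^{-1}\mathbf 1_L$.

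\begin{lemma}\label{global}
For $y\in\Omega$ and $0<r\le1$,
\[
\int_{B(y,r)\cap\Omega}\chi e\lesssim Xr^{N-2},\qquad\int_{B(y,r)\cap\Omega}P\lesssim Xr^m .
\]
\end{lemma}

\begin{proof}
Both bounds are trivial if $N=2$ or $r>R_0/8$. So let $N=3$ and $r\le R_0/8$. The field $\Phi(x)=(x-y)/\max\{|x-y|,r\}$ satisfies $|\Phi|\le1$ and $|\nabla\Phi|\lesssim|x-y|^{-1}$. The matrix $\nabla\Phi$ is symmetric and nonnegative, and it equals $\mathbb I/r$ on $B(y,r)$. Taking $\varphi=\chi\Phi$ in \eqref{mom}, we get
\[
\frac1r\int_{B(y,r)\cap\Omega}\chi e\lesssim\int_L\frac{e+\eps^2|\nabla u|}\delta+\eps^2\int\frac{|\nabla u|}{|x-y|}+\eps^2M\lesssim X .
\]
Here we used \eqref{Gamma}, the bound $\int_L|\nabla u|/\delta\lesssim J\Gamma^{1/2}$, and the local square integrability of $|x-y|^{-1}$.

If $d(y)\ge R_0/4$, then $\chi=1$ on $B(y,r)$, and the second bound follows from the first. Otherwise $B(y,r)\cap\Omega\subset Q(\pi(y),R_0/2)$. In that case we apply Lemma \ref{morrey} with $R=R_2=R_0$ and $R_1=R_0/2$.
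\end{proof}

\begin{proposition}\label{apriori}
There are $s=s(N,\gamma)>1$ and $C$, independent of $\eps$, $\kappa$ and the solution, such that
\begin{equation}\label{unif}
\|u\|_{H^1}+\|\rho|u|^2\|_{L^s}+\|P\|_{L^s}+\eps^{-2}\|P-\langle P\rangle\|_{L^s}\le C .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1.} By Lemma \ref{global} and H\"older's inequality, for $1\le q\le\gamma$,
\begin{equation}\label{rhoq}
\int_{B(y,r)\cap\Omega}\rho^q\lesssim X^{q/\gamma}r^{N-q(2-\sigma)}.
\end{equation}
Fix $q\in(1,\gamma]$ with $q(2-\sigma)<2$. Lemma \ref{trace}, applied to $g=\rho$ and to $g=\rho^q$, gives
\[
\int\rho|u|^2\lesssim X^{1/\gamma}(1+J^2),\qquad\int\rho^q|u|^2\lesssim X^{q/\gamma}(1+J^2).
\]
Inserting the first bound and \eqref{Gamma} in \eqref{energy}, we obtain
\begin{equation}\label{J}
\|u\|_{H^1}^2\lesssim1+J^2\lesssim X^{1/\gamma}.
\end{equation}
Define $s_0>1$ by $\frac1{s_0}=\frac1q+\frac13(1-\frac1q)$. The second bound gives
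\begin{equation}\label{crude}
\|\rho|u|^2\|_{L^{s_0}}\le\|\rho|u|^{2/q}\|_{L^q}\|u\|_{L^6}^{2-2/q}\lesssim X^{2/\gamma}.
\end{equation}

{\it Step 2.} We improve the exponent in the $L^1$ norm. Let $\vartheta=\frac{\gamma-1}{2\gamma}$ and $g=\chi\rho|u|^{2-2\vartheta}$. By H\"older's inequality, Lemma \ref{global} and \eqref{rhoq} with exponent $1$,
\[
\int_{B(y,r)\cap\Omega}g\lesssim(\eps^{-2}Xr^{N-2})^{1-\vartheta}(X^{1/\gamma}r^{N-2+\sigma})^\vartheta\le\eps^{-2}Xr^{N-2+\sigma\vartheta}.
\]
So Lemma \ref{trace} and \eqref{J} give $\int\chi\rho|u|^{4-2\vartheta}\lesssim\eps^{-2}X^{1+1/\gamma}$. Since $\int\chi\rho\le M$ and $2-\vartheta>1$, H\"older's inequality yields
\[
\eps^2\int\chi\rho|u|^2\lesssim\eps^2\big(\eps^{-2}X^{1+1/\gamma}\big)^{\frac1{2-\vartheta}}\le X^{p_0},\qquad p_0=\frac{2\gamma+2}{3\gamma+1}\in\Big(\frac1\gamma,1\Big).
\]
On $L$ we have $\int_L\rho|u|^2\lesssim X^{1/\gamma}$, by \eqref{kinL}, \eqref{Gamma} and \eqref{J}. Hence $\eps^2\|\rho|u|^2\|_{L^1}\lesssim X^{p_0}$. Interpolate with \eqref{crude}. For some $s\in(1,\min\{s_0,\frac32\})$ and $p_1\in[p_0,1)$, depending only on $N$ and $\gamma$, we get
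\begin{equation}\label{kin}
\eps^2\|\rho|u|^2\|_{L^s}\lesssim X^{p_1}.
\end{equation}

{\it Step 3.} Since $s<\frac32$, the space $L^1$ embeds in $W^{-1,s}$. So \eqref{mom} and \eqref{bog} give
\begin{equation}\label{pres}
\|P-\langle P\rangle\|_{L^s}\lesssim\eps^2\big(\|\rho|u|^2\|_{L^s}+J+M\big)\lesssim X^{p_1},\qquad\langle P\rangle\lesssim X^{p_1}.
\end{equation}
By \eqref{Gamma}, \eqref{J}, \eqref{kin} and \eqref{pres}, every term in \eqref{X} is bounded by $CX^{p_1}$. Since $X$ is finite and $p_1<1$, we conclude that $X\lesssim1$. Now \eqref{unif} follows from \eqref{J}, \eqref{crude} and \eqref{pres}.
\end{proof}

\section{Proof of Theorem \ref{main}}

{\it Step 1. Existence.} Fix $\eps$ and let $\kappa_j\to0$ with $0<\kappa_j\le1$. Let $(\rho_j,u_j)$ be the solutions given by Lemma \ref{approx}. They have $\rho_j\in L^{2\beta}\subset L^6$, so they satisfy \eqref{unif}. This is hypothesis (a) of Lemma \ref{comp}. Hypotheses (b) and (d) hold by (W1) and (W2), and (c) holds by \eqref{Tk0}.

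We obtain a limit $(\rho^\eps,u^\eps)$ that satisfies \eqref{bc}, (W1) and (W2) for \eqref{NS}. Condition (W3) and the bound \eqref{unif}, with $P=(\rho^\eps)^\gamma$, pass to the limit by weak lower semicontinuity.

Define $c_\eps>0$ by $c_\eps^\gamma=\langle(\rho^\eps)^\gamma\rangle$. Jensen's inequality gives $c_\eps\ge\bar\rho$, so
\[
|\rho^\eps-c_\eps|\le\bar\rho^{1-\gamma}|(\rho^\eps)^\gamma-c_\eps^\gamma| .
\]
Hence $\|\rho^\eps-c_\eps\|_{L^s}\lesssim\eps^2$. Taking the mean gives $|c_\eps-\bar\rho|\lesssim\eps^2$. This proves \eqref{est}, and so (i).

\smallskip
{\it Step 2. The low Mach number limit.} Along a subsequence, $u^\eps\to U$ weakly in $H^1$ and a.e., $\rho^\eps\to\bar\rho$ a.e., and
\[
\eps^{-2}\big((\rho^\eps)^\gamma-c_\eps^\gamma\big)\rightharpoonup\Pi\quad\text{in }L^s .
\]
By \eqref{est} and Vitali's theorem, $\rho^\eps u^\eps\to\bar\rho U$ and $\rho^\eps u^\eps\otimes u^\eps\to\bar\rho U\otimes U$ in $L^1$. So $(U,\Pi)$ solves \eqref{INS}, and $U=u_B$ on $\pO$. The equation gives $\nabla\Pi\in H^{-1}$, so $\Pi\in L^2$.

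Fix $w\in\mathcal W$, which exists by Lemma \ref{ext}. Test \eqref{INS} with $U-w\in H^1_0$. Since $\dv U=0$ and $U\cdot\vec n=0$ on $\pO$, we have $\int U\otimes U:\nabla U=0$. Thus $(\bar\rho,U)$ satisfies (W3) with equality. Comparing with (W3) for $(\rho^\eps,u^\eps)$, we find
\[
\limsup_{\eps\to0}\int\bS(\nabla u^\eps):\nabla u^\eps\le\int\bS(\nabla U):\nabla U .
\]
Since $u^\eps-U\in H_0^1$, it follows that
\[
\mu\|\nabla(u^\eps-U)\|_{L^2}^2\le\int\bS(\nabla(u^\eps-U)):\nabla(u^\eps-U)\to0 .
\]
This proves (ii). \hfill$\square$

\end{document}
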